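\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\rd}{{\mathbb R}^d}
\newcommand{\Sd}{S^{d-1}}
\newcommand{\Ha}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\Fn}{{\mathbb F}_n}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\ul}{\underline}
\newcommand{\nor}{\operatorname{nor}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks

\title{Sharp conditions for flag representations of mixed volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hug, Rataj and Weil expressed the mixed volume $V(K_1[n_1],\dots,K_k[n_k])$ of convex bodies in $\mathbb{R}^d$ as the integral of a fixed kernel against the product of the flag measures $\Omega_{n_i}(K_i;\cdot)$. They assumed that the bodies are in general position, or that all but one have support functions of class $C^{1,1}$. We show that a kernel which gives an absolutely convergent representation for \emph{all} convex bodies exists if and only if $\max_i n_i\ge d-2$. More generally, let $n_1=\max_i n_i$, let $K_1$ be arbitrary, and let the support function of $K_i$, $i\ge 2$, be of class $C^{1,\alpha_i}$, where $\alpha_i=0$ means no restriction. Then a kernel exists if and only if $\sum_{i\ge 2}n_i(1-\alpha_i)<2$, or this sum equals $2$ and some $\alpha_i$ vanishes. The positive part rests on a new curvature representation of mixed volumes.

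We also weaken the known conditions for randomly rotated bodies and for polytopes, and we remove the exceptional set from the flag representation of projection functions.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

Let $K_1,\dots,K_k$ be convex bodies (non-empty compact convex sets) in $\rd$, where $d,k\ge2$. By a theorem of Minkowski,
\begin{equation}\label{polexp}
V_d(\lambda_1K_1+\dots+\lambda_kK_k)=\sum_{n_1+\dots+n_k=d}\binom{d}{n_1\dots n_k}\lambda_1^{n_1}\cdots\lambda_k^{n_k}\,V(K_1[n_1],\dots,K_k[n_k])
\end{equation}
for $\lambda_1,\dots,\lambda_k\ge0$, and this expansion defines the mixed volumes. Our reference for these and for other notions of the Brunn--Minkowski theory is \cite{S14}. We are concerned with formulas for mixed volumes in which each body enters through a measure of its own. Formulas of this type are used, for instance, in the study of non-isotropic Boolean models \cite{HW}.

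Throughout, $n=(n_1,\dots,n_k)\in\{1,\dots,d-1\}^k$ and $n_1+\dots+n_k=d$. Hug, Rataj and Weil, first for $k=2$ in \cite[Theorem 2]{HRW13} and then for all $k$ in \cite[Theorem 3]{HRW18}, constructed a function $f$ on a product of flag manifolds, independent of the bodies, such that
\begin{equation}\label{flagrep}
V(K_1[n_1],\dots,K_k[n_k])=\int f\;d\big(\Omega_{n_1}(K_1;\cdot)\otimes\dots\otimes\Omega_{n_k}(K_k;\cdot)\big),
\end{equation}
where $\Omega_m(K;\cdot)$ is the $m$th flag measure of $K$. They proved \eqref{flagrep} in three situations: if $k-1$ of the bodies are rotated independently at random, if $k-1$ of the bodies have support functions of class $C^{1,1}$, and if the bodies are polytopes whose relevant normal cones have only the origin in common. For other bodies they obtained the mixed volume as a limit of truncated integrals. Their kernel is signed and, in general, unbounded. For two copies of a square in $\R^4$ and $n=(2,2)$, its integral does not exist (see the last section of \cite{HRW13}). To our knowledge, these conditions have not been weakened since.

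The kernel in \eqref{flagrep} is far from unique, so one may ask whether the restrictions come from the particular choice of $f$ or from the flag measures themselves. We say that a Borel function $f$ \emph{represents the mixed volume} of $(K_1,\dots,K_k)$ if $f$ is integrable with respect to the product measure in \eqref{flagrep} and \eqref{flagrep} holds. This is the sense in which the results just quoted are proved. We shall show that there is a function which represents the mixed volume of all $k$-tuples of convex bodies if and only if
\begin{equation}\label{dich}
\max\{n_1,\dots,n_k\}\ge d-2 .
\end{equation}
Thus the difficulty with the square disappears for a better kernel, whereas no kernel works for all mixed volumes $V(K_1,K_2,K_3,K_4)$ in $\R^4$, or for all mixed volumes $V(K_1[3],K_2[3])$ in $\R^6$.

If \eqref{dich} fails, we determine how much regularity is needed. For $0<\alpha\le1$, let $\cK^\alpha$ be the class of convex bodies whose support function is of class $C^{1,\alpha}$ on the unit sphere, and let $\cK^0=\cK$ be the class of all convex bodies. We call $(\alpha_2,\dots,\alpha_k)\in[0,1]^{k-1}$ \emph{admissible} if the number $\Delta:=\sum_{i=2}^kn_i(1-\alpha_i)$ satisfies
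\begin{equation}\label{adm}
\Delta<2,\qquad\text{or}\qquad \Delta=2\ \text{ and }\ \min\{\alpha_2,\dots,\alpha_k\}=0 .
\end{equation}
We construct one kernel which represents the mixed volume on $\cK\times\cK^{\alpha_2}\times\dots\times\cK^{\alpha_k}$ for all admissible exponents (Theorem \ref{main}). The smoothness condition of \cite{HRW13,HRW18} is the case $\Delta=0$. The same kernel needs fewer random rotations, and it allows normal cones of polytopes to meet in a ray or a line. Conversely, if $n_1=\max_in_i$ and the exponents are not admissible, then no kernel exists (Theorem \ref{nogo}).

Section \ref{2} provides the facts on flag measures and the multilinear algebra that we need. In Section \ref{3} we derive a curvature representation of mixed volumes in which the principal directions of $K_2,\dots,K_k$ occur only after contraction with the normal vector of $K_1$. The resulting integrals are estimated in Section \ref{4}. Section \ref{5} contains the flag representation and Section \ref{6} the converse. In Section \ref{7} we apply one of our lemmas to projection functions, and extend to all subspaces a formula which was proved in \cite{GHHRW} for almost all subspaces.

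\section{Basic facts}\label{2}

We write $B^d$ and $\Sd$ for the unit ball and the unit sphere, $\Ha^j$ for the $j$-dimensional Hausdorff measure, and $\omega_j:=\Ha^{j-1}(S^{j-1})$. The orthogonal projection of $x$ onto a subspace $U$ is $x|U$. The Grassmannians $G(d,m)$ and $G(u^\perp,m)$, consisting of the $m$-dimensional subspaces of $\rd$ and of $u^\perp$, carry their invariant probability measures, which we abbreviate by $dU$. The same convention applies to $O(d)$. The support function and the $m$th area measure of $K\in\cK$ are $h_K$ and $S_m(K,\cdot)$. We call $K$ \emph{smooth} if $h_K\in C^\infty(\rd\setminus\{0\})$. Smooth bodies are dense in $\cK$ (see \cite[Section 3.4]{S14}).

The letters $c,C$ denote positive constants which may change from line to line. They may depend on $d$, $n$, the H\"older exponents and fixed auxiliary functions. In Section \ref{4} and in the proof of Theorem \ref{main}, they may also depend on the bodies.

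For $m\in\{1,\dots,d-1\}$, let
$$F^\perp(d,m):=\{(u,U):u\in\Sd,\ U\in G(u^\perp,m)\},$$
with invariant probability measure $\sigma_m$. In \cite{HRW13,HRW18}, the flag measure $\Omega_m(K;\cdot)$ is defined on $F^\perp(d,d-1-m)$. We transfer it to $F^\perp(d,m)$ by the homeomorphism $(u,V)\mapsto(u,V^\perp\cap u^\perp)$, which does not affect any of our statements. It is then given by
$$
\int g\,d\Omega_m(K;\cdot)=\tilde\gamma_m\int_{G(d,m+1)}\int_{\Sd\cap L}g(u,L\cap u^\perp)\,S^L_m(K|L,du)\,dL,
$$
where $\tilde\gamma_m>0$ is a constant and $S_m^L$ is the surface area measure in $L$. Hence $\Omega_m(K;\cdot)$ is weakly continuous in $K$ and covariant under $O(d)$. Since mixed area measures are nonnegative, we also have
\begin{equation}\label{mono}
\Omega_m(\lambda K+M;\cdot)\ge\Omega_m(\lambda K;\cdot)=\lambda^m\,\Omega_m(K;\cdot),\qquad K,M\in\cK,\ \lambda>0.
\end{equation}

At $\Ha^{d-1}$-almost every point $(x,u)$ of the unit normal bundle $\nor(K)$, there are generalized principal curvatures $k_1,\dots,k_{d-1}\in[0,\infty]$. The corresponding principal directions $a_1,\dots,a_{d-1}$ form an orthonormal basis of $u^\perp$. Let $A_I$ be the span of the $a_i$ with $i\in I\subset\{1,\dots,d-1\}$. We define a finite measure $\mu_m(K;\cdot)$ on $F^\perp(d,m)$ by
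$$
\int g\,d\mu_m(K;\cdot):=\int_{\nor(K)}\sum_{|I|=m}\frac{\prod_{i\notin I}k_i}{\prod_{i=1}^{d-1}\sqrt{1+k_i^2}}\;g(u,A_I)\,\Ha^{d-1}(d(x,u)),
$$
where infinite curvatures are treated as limits. None of the integrals below depends on the choice of the principal directions. The marginal of $\mu_m(K;\cdot)$ on $\Sd$ is $\binom{d-1}{m}S_m(K,\cdot)$. By \cite[Section 3]{HRW13} (see also \cite[Section 2]{HRW18}),
\begin{equation}\label{ECM}
\int g\,d\Omega_m(K;\cdot)=\gamma_m\int\int_{G(u^\perp,m)}g(u,U)\,\langle U,A\rangle^2\,dU\,\mu_m(K;d(u,A))
\end{equation}
for Borel functions $g\ge0$, where $\gamma_m:=\binom{d-1}{m}/\omega_{d-m}$. Here and below, a subspace is identified with either of its two unit simple multivectors.

For a polytope $P$, let $\cF_m(P)$ be the set of $m$-faces, $N(P,F)$ the normal cone at a face $F$, and $L(F)$ the linear subspace parallel to $F$. Then
\begin{equation}\label{poly}
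\int g\,d\mu_m(P;\cdot)=\sum_{F\in\cF_m(P)}\Ha^m(F)\int_{N(P,F)\cap\Sd}g(u,L(F))\,\Ha^{d-1-m}(du).
\end{equation}

It is convenient to calculate with double forms. Up to signs, this is the calculus of superforms developed in \cite{Lag,Bern}. Put $\cD_m:=\bigwedge_m\rd\otimes\bigwedge_m\rd$, with the induced scalar product, and $[\xi]:=\xi\otimes\xi$. The rule
$$(\xi\otimes\eta)(\xi'\otimes\eta'):=(\xi\wedge\xi')\otimes(\eta\wedge\eta')$$
makes $\bigoplus_m\cD_m$ a commutative algebra. We identify $\cD_0$ and $\cD_d$ with $\R$, and $\cD_1$ with the space of $d\times d$ matrices. For a multivector $\xi$, let $i_\xi$ be the adjoint of $\eta\mapsto\xi\wedge\eta$, and let $I_\xi:=i_\xi\otimes i_\xi$, so that $I_\xi[\eta]=[i_\xi\eta]$. If $v\in\rd$ and $A\in G(d,m)$, then $i_vA$ is a simple $(m-1)$-vector in $v^\perp$ of norm $\|v|A\|$.

If $H=\sum_jr_j[a_j]$ is a symmetric matrix with orthonormal eigenvectors $a_j$, then $H^m/m!=\sum_{|I|=m}\big(\prod_{j\in I}r_j\big)[A_I]$. In particular, $H^d/d!=\det H$ and $\langle H^m/m!,[U]\rangle=\det(H|_U)$, where $H|_U$ is the restriction of the quadratic form $H$ to $U$. For a function $h$, we put
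$$T_m(h):=(D^2h)^m/m!\,.$$
Suppose that $h_K$ is of class $C^\infty$ on an open set $O\subset\Sd$. Over $O$, the normal bundle is parametrized by $u\mapsto(\nabla h_K(u),u)$, and the eigenvalues of $D^2h_K(u)|_{u^\perp}$ are the numbers $1/k_i$. Therefore
\begin{equation}\label{smooth}
\int g(u)\,[A]\,\mu_m(K;d(u,A))=\int g(u)\,T_m(h_K)(u)\,\Ha^{d-1}(du)
\end{equation}
for bounded Borel functions $g$ vanishing outside $O$, and over $O$ we have
\begin{equation}\label{density}
\Omega_m(K;d(u,U))=\omega_d\gamma_m\det\big(D^2h_K(u)|_U\big)\,\sigma_m(d(u,U)).
\end{equation}

The following lemma is a reformulation of the inversion results in \cite[Section~4]{GHHRW} and \cite{HRW13}. We prove it by the usual construction of a dual frame.

\begin{Lemma}\label{dual}
There is a continuous map $Z:F^\perp(d,m)\to\cD_m$ such that
$$\int_{G(u^\perp,m)}Z(u,U)\,\langle U,\xi\rangle^2\,dU=[\xi]$$
for all $u\in\Sd$ and all simple $m$-vectors $\xi$ in $u^\perp$.
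\end{Lemma}

\begin{proof}
On the linear span of $\{[U]:U\in G(u^\perp,m)\}$, the operator $\Pi_uX:=\int\langle X,[U]\rangle[U]\,dU$ is positive definite. Put $Z(u,U):=\Pi_u^{-1}[U]$. The integral in the lemma is then $\Pi_u^{-1}\Pi_u[\xi]$. The map $Z$ is continuous, because it is equivariant under the transitive action of $O(d)$.
\end{proof}

By \eqref{ECM} and Lemma \ref{dual}, $\int g(u)[A]\,d\mu_m(K;\cdot)=\gamma_m^{-1}\int g(u)Z(u,U)\,d\Omega_m(K;\cdot)$. The weak continuity of flag measures now gives the following \emph{continuity principle}. An integral with respect to $\mu_m(K;\cdot)$, or to a product of such measures, depends continuously on the bodies if the integrand is linear in each of the tensors $[A]$, with coefficients that are continuous functions of the normal vectors.

Finally, let $\hat\mu_m(K;\cdot)$ be the image of $t^{d-1-m}dt\otimes\mu_m(K;\cdot)$, $t>0$, under $(t,u,A)\mapsto(tu,A)$. For smooth $K$, \eqref{smooth} and homogeneity yield
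$$\int g(z)[A]\,\hat\mu_m(K;d(z,A))=\int_{\rd} g(z)\,T_m(h_K)(z)\,dz$$
for bounded Borel functions $g$ with compact support.

\section{Contracted curvature representation of mixed volumes}\label{3}

Put $\Fn:=F^\perp(d,n_1)\times\dots\times F^\perp(d,n_k)$. For $\ul K=(K_1,\dots,K_k)\in\cK^k$, let $\mu_{\ul K}$ and $\Omega_{\ul K}$ be the products of the measures $\mu_{n_i}(K_i;\cdot)$ and $\Omega_{n_i}(K_i;\cdot)$, respectively, and let $V(\ul K):=V(K_1[n_1],\dots,K_k[n_k])$. For $\ul u=(u_1,\dots,u_k)\in(\Sd)^k$, we set
$$\rho=\rho(\ul u):=\max_{2\le i\le k}\|u_i-u_1\|,\qquad \ell:=(k-1)(d+1)-2\ge1 .$$
We fix a radial function $\psi\in C^\infty(\rd)$ with support in $B^d$ and integral one, and define
\begin{align*}
M_m(y,v)&:=\int_0^\infty D^2\psi(tv-y)\,t^{d-1-m}\,dt\ \in\cD_1,\\
P_n(s,\ul u)&:=c_n^{-1}\,s^{d-1-n_1+2(k-1)}\,[u_1]\;I_{u_1}\Big(\prod_{i=2}^kM_{n_i}(su_1,u_i)\Big)\ \in\cD_{k-1},
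\end{align*}
where $c_n:=\binom{d}{n_1\dots n_k}\prod_{i=2}^kn_i(n_i+1)$. Let $Y_n(\ul u):=\int_0^\infty P_n(s,\ul u)\,ds$ if $\rho>0$, and $Y_n(\ul u):=0$ otherwise.

\begin{Theorem}\label{curv}
On $\{\rho>0\}$, the function $Y_n$ is continuous and $\|Y_n\|\le C\rho^{-\ell}$. If $K_1,\dots,K_k$ are convex bodies with
\begin{equation}\label{J}
J(\ul K):=\int_{\{\rho>0\}}\rho^{-\ell}\prod_{i=2}^k\|u_1|A_i\|^2\;\mu_{\ul K}(d(u_1,A_1,\dots,u_k,A_k))<\infty,
\end{equation}
then
$$
V(\ul K)=\int Y_n(\ul u)\,[A_1]\prod_{i=2}^k[i_{u_1}A_i]\;\mu_{\ul K}(d(u_1,A_1,\dots,u_k,A_k)).
$$
\end{Theorem}

In the curvature representation of \cite[Theorem 1]{HRW18}, the integrand is a scalar multiple of $[A_1]\cdots[A_k]$. The advantage of the present integrand is that it vanishes as soon as a single $A_i$, $i\ge2$, is orthogonal to $u_1$. The contractions are produced by the next lemma. Let $\cE:=\sum_jx_j\partial_j$ be the Euler operator, and put
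$$L_m:=(\cE+d-m)(\cE+d-m-1).$$

\begin{Lemma}\label{contr}
For $K\in\cK$, $1\le m\le d-1$, $y\in\rd$ and $\varphi\in C_c^\infty(\rd)$,
$$
\int D^2\varphi(z-y)\,[i_yA]\,\hat\mu_m(K;d(z,A))=\int(L_m\varphi)(z-y)\,[A]\,\hat\mu_m(K;d(z,A)).
$$
\end{Lemma}

\begin{proof}
First let $T:=T_m(h)$ with an arbitrary $h\in C^\infty(\rd)$. Let $e_1,\dots,e_d$ be an orthonormal basis. Denote by $\epsilon_j',\iota_j'$ the operators $e_j\wedge{}$ and $i_{e_j}$ acting on the first factor of $\bigwedge\rd\otimes\bigwedge\rd$, and by $\epsilon_j'',\iota_j''$ the same operators acting on the second factor. On functions of $x$ with values in this space, we consider
$$
d':=\sum_j\epsilon_j'\partial_j,\qquad i':=\sum_jx_j\iota_j',\qquad Q:=\sum_j\iota_j'\epsilon_j'',
$$
and the analogous operators $d'',i''$. If the first degree is $m$, then $d'i'+i'd'=\cE+m$, and the corresponding relation holds for the second factor. Moreover,
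$$d''i'=i'd''+Q,\qquad Qi''+i''Q=i',\qquad d'\cE=(\cE+1)d'.$$
The symmetry of third derivatives and the product rule give $d'T=d''T=0$. Since $Q$ does not depend on the basis, we see that $Q[\xi]=0$ for simple $\xi$, hence $QT=0$. It follows that
$$d''i'i''T=i'd''i''T+Qi''T=i'(\cE+m+1)T .$$
As $d'(\cE+m+1)T=0$, we obtain $d'd''i'i''T=(\cE+m)(\cE+m+1)T$. The formal adjoint of $\cE$ is $-\cE-d$, so integration by parts yields
\begin{equation}\label{parts}
\int D^2\varphi(x)\,I_xT(x)\,dx=\int\varphi\,d'd''i'i''T\,dx=\int(L_m\varphi)(x)\,T(x)\,dx .
\end{equation}

Now let $K$ be smooth. Choose $\chi\in C^\infty(\rd)$ with $\chi=0$ near the origin and $\chi=1$ outside $B^d$, and put $h_r(z):=\chi(z/r)h_K(z)$. Then $\|z\|\,\|D^2h_r(z)\|$ is bounded uniformly in $z$ and $r$, and $\|z\|^{-m}$ is locally integrable. We may therefore apply \eqref{parts} to $h_r(\cdot+y)$ and let $r\to0$. This gives the assertion for $K$, because $[i_{z-y}A]=[i_yA]$ whenever $A\perp z$. The general case follows from the continuity principle.
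\end{proof}

The second lemma is a quantitative form of the known fact that mixed volumes are total masses of mixed Monge--Amp\`ere measures (see \cite{PR,Lag}). The translations in it correspond to the translated normal cones in Schneider's formula for polytopes \cite{S94}.

\begin{Lemma}\label{shift}
Let $K_1,\dots,K_k\subset B^d$ be smooth, let $x_1,\dots,x_k\in B^d$ be pairwise distinct, and let $R>0$. Then
$$
0\le\binom{d}{n_1\dots n_k}V(\ul K)-\int_{RB^d}\prod_{i=1}^kT_{n_i}(h_{K_i})(y+x_i)\,dy\le\frac CR .
$$
\end{Lemma}

\begin{proof}
For $\lambda_1,\dots,\lambda_k>0$, put $K:=\sum_i\lambda_iK_i$ and $g(y):=\sum_i\lambda_ih_{K_i}(y+x_i)$. The function $g$ is convex and $|g-h_K|\le\sum_i\lambda_i$. Its conjugate thus has domain $K$, and the subdifferential satisfies $\operatorname{int}K\subset\partial g(\rd)\subset K$. So the Monge--Amp\`ere measure $\Ha^d(\partial g(\cdot))$ (see \cite[Section 1.1]{Gut}) has total mass $V_d(K)$. It has mass $\lambda_i^dV_d(K_i)$ at $-x_i$. Away from these points it has the density
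$$\det D^2g(y)=\sum_{m_1+\dots+m_k=d}\ \prod_{i=1}^k\lambda_i^{m_i}\,T_{m_i}(h_{K_i})(y+x_i),$$
in which every summand is nonnegative. Comparing coefficients with \eqref{polexp}, we find that the integrand in the lemma has integral $\binom{d}{n_1\dots n_k}V(\ul K)$ over $\rd$.

Now take all $\lambda_i=1$. The integral over $\{\|y\|>R\}$ is at most the volume of $\partial g(\{\|y\|>R\})$. If $\|y\|>R$ and $p\in\partial g(y)$, then
$$\langle p,y\rangle\ge g(y)-g(0)\ge h_K(y)-2k .$$
Hence $p$ is a point of $K$ at distance at most $2k/R$ from $\partial K$. The set of these points has volume at most $2k/R$ times the surface area of $K$, and $K\subset kB^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curv}]
We first show that
\begin{equation}\label{Pbound}
\|P_n(s,\ul u)\|\le C(1+s)^{\ell-1}\,{\bf 1}\{s\rho\le4\}.
\end{equation}
This is clear for $s\le2$. Let $s>2$, $u,v\in\Sd$, $M:=M_m(su,v)$ and $p:=d-1-m$. Since $\|tv-su\|^2=(t-s)^2+ts\|u-v\|^2$, only $t\in[s-1,s+1]$ contributes to $M$, and $M=0$ unless $\|u-v\|\le2/s$. In particular, $\|M\|\le Cs^p$. Integration by parts with respect to $t$ gives
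$$
Mv=-p\int_0^\infty\nabla\psi(tv-su)\,t^{p-1}dt,\qquad\langle Mv,v\rangle=p(p-1)\int_0^\infty\psi(tv-su)\,t^{p-2}dt .
$$
Writing $u=v+(u-v)$, we conclude that
$$\|M\|\le Cs^p,\qquad\|Mu\|\le Cs^{p-1},\qquad|\langle Mu,u\rangle|\le Cs^{p-2}.$$
Since $i_u$ is an antiderivation, symmetric matrices $H_2,\dots,H_k$ satisfy
$$
\|I_u(H_2\cdots H_k)\|\le C\sum_i|\langle H_iu,u\rangle|\prod_{l\ne i}\|H_l\|+C\sum_{i\ne j}\|H_iu\|\,\|H_ju\|\prod_{l\ne i,j}\|H_l\| .
$$
Hence $P_n(s,\ul u)$ vanishes for $s\rho>2$, and otherwise it is bounded by a constant times the power of $s$ with exponent
$$\sum_{i=1}^k(d-1-n_i)+2(k-1)-2=\ell-1 .$$
This proves \eqref{Pbound}. As $P_n$ is continuous, the first assertion of the theorem follows.

Next, let $K_1,\dots,K_k\subset B^d$ be smooth. We use Lemma \ref{shift} with $x_1=0$ and integrate over $x_2,\dots,x_k$ against the signed density $\prod_{i\ge2}(L_{n_i}\psi)(x_i)$. Since $\int L_m\psi=m(m+1)$, this gives
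$$
\Big|c_nV(\ul K)-\int_{RB^d}T_{n_1}(h_{K_1})(y)\prod_{i=2}^k\Big(\int(L_{n_i}\psi)(z-y)\,T_{n_i}(h_{K_i})(z)\,dz\Big)dy\Big|\le\frac CR .
$$
By Lemma \ref{contr}, the $i$th inner integral at $y=su_1$ equals
$$s^2\int M_{n_i}(su_1,u_i)\,[i_{u_1}A_i]\,\mu_{n_i}(K_i;d(u_i,A_i)).$$
Put $X:=[A_1]\prod_{i\ge2}[i_{u_1}A_i]$. Then $X=[\zeta]$ for a $(d-k+1)$-vector $\zeta$ in $u_1^\perp$. As $\bigwedge_du_1^\perp=\{0\}$, we have $\xi\wedge\zeta=u_1\wedge(i_{u_1}\xi)\wedge\zeta$ for every $(k-1)$-vector $\xi$. Thus $HX=[u_1](I_{u_1}H)X$ for all $H\in\cD_{k-1}$. Using polar coordinates for $y$ and \eqref{smooth}, we arrive at
\begin{equation}\label{trunc}
\Big|V(\ul K)-\int\Big(\int_0^RP_n(s,\ul u)\,ds\Big)X\,d\mu_{\ul K}\Big|\le\frac CR .
\end{equation}
The constant does not depend on the bodies. By the continuity principle, \eqref{trunc} holds for all convex bodies $K_1,\dots,K_k\subset B^d$.

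Finally, $\|X\|\le\prod_{i\ge2}\|u_1|A_i\|^2$, and in particular $X=0$ if $\rho=0$. If $J(\ul K)<\infty$, then \eqref{Pbound} allows us to let $R\to\infty$ in \eqref{trunc}, by dominated convergence. Homogeneity removes the assumption $K_i\subset B^d$.
\end{proof}

\section{Local estimates for area measures}\label{4}

To verify \eqref{J}, we study, for $v\in\Sd$ and $0<r\le2$, the quantity
$$
\theta_m(K;v,r):=r^{-(d+1)}\int{\bf 1}\{\|u-v\|\le r\}\,\|v|A\|^2\,\mu_m(K;d(u,A)).
$$
Let $B(v,r):=\{u\in\Sd:\|u-v\|\le r\}$. For $A\perp u$ we have $\|v|A\|\le\|u-v\|$, and so
\begin{equation}\label{trivial}
\theta_m(K;v,r)\le Cr^{1-d}S_m(K,B(v,r)).
\end{equation}
For $\alpha=0$, the following estimate goes back to Firey \cite{Firey}.

\begin{Lemma}\label{cap}
Let $K\in\cK^\alpha$, $0\le\alpha\le1$. Then $r^{1-d}S_m(K,B(v,r))\le Cr^{-m(1-\alpha)}$ for all $v\in\Sd$ and $0<r\le2$.
\end{Lemma}

\begin{proof}
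Put $t:=r^{\alpha-1}$. The boundary points of $K+tB^d$ with normal vector in $B(v,r)$ form a set of diameter at most $Cr^\alpha+2tr\le Cr^\alpha$. By the monotonicity of the surface area, this set has area at most $Cr^{\alpha(d-1)}$. The Steiner formula for area measures gives
$$t^{d-1-m}S_m(K,B(v,r))\le S_{d-1}(K+tB^d,B(v,r))\le Cr^{\alpha(d-1)},$$
which is the assertion.
\end{proof}

In particular, $r^m\theta_m(K;v,r)$ is bounded for every convex body. For the case $\Delta=2$ we need that it is even summable over the scales $r_j:=2^{1-j}$, $j\ge0$. This estimate is in the spirit of the Lelong--Jensen formula; compare \cite{Lag,EZ} for positive supercurrents.

\begin{Lemma}\label{sum}
Let $K\in\cK$. Then $\sum_{j\ge0}r_j^m\,\theta_m(K;v,r_j)\le C$ for all $v\in\Sd$.
\end{Lemma}

\begin{proof}
Put $q:=d-m$. If $\|tu-v\|\le r$, then $|t-1|\le r$ and $\|u-v\|\le2r$. Lemma \ref{cap} with $\alpha=0$ therefore implies
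\begin{equation}\label{ball}
\hat\mu_m(K;\{(z,A):\|z-v\|\le r\})\le Cr^q,\qquad0<r\le8 .
\end{equation}
For $0<\eta<1$, choose a smooth function $\phi$ on $[0,\infty)$ which vanishes outside $[\eta/2,8]$, equals $r^{-q}$ on $[\eta,4]$, and satisfies $|\phi^{(l)}(r)|\le Cr^{-q-l}$ for $l=0,1,2$, with $C$ independent of $\eta$. We use Lemma \ref{contr} with $y=v$ and $\varphi(x):=\phi(\|x\|)$, and apply to both sides the trace, given by $\tr(\xi\otimes\xi'):=\langle\xi,\xi'\rangle$.

If $H$ is a symmetric matrix and $\xi\ne0$ is simple, then $\tr(H[\xi])$ is $\|\xi\|^2$ times the trace of $H$ on the orthogonal complement of the subspace of $\xi$. For $x:=z-v$ and $\xi:=i_vA=-i_xA$, this complement has dimension $q+1$ and contains $x$. With $r=\|x\|$ we obtain
$$
\int\|v|A\|^2\Big(\phi''(r)+\frac qr\,\phi'(r)\Big)\,d\hat\mu_m(K;\cdot)=\int(L_m\varphi)(x)\,d\hat\mu_m(K;\cdot).
$$
Since $\|v|A\|=\|x|A\|\le r$, both integrands are at most $Cr^{-q}$ in absolute value. By \eqref{ball}, the contributions of the shells $\eta/2\le r\le\eta$ and $4\le r\le8$ are bounded independently of $\eta$ and $v$. For $\eta\le r\le4$, we have $L_m\varphi=0$ and $\phi''+q\phi'/r=qr^{-q-2}$. Letting $\eta\to0$, we get
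$$\int{\bf 1}\{0<\|z-v\|\le4\}\,\frac{\|v|A\|^2}{\|z-v\|^{q+2}}\,\hat\mu_m(K;d(z,A))\le C .$$
We retain only the points $z=tu$ with $u\ne v$ and $1\le t\le1+\|u-v\|$. For these, $0<\|z-v\|\le2\|u-v\|\le4$, and hence
$$\int{\bf 1}\{u\ne v\}\,\frac{\|v|A\|^2}{\|u-v\|^{q+1}}\,\mu_m(K;d(u,A))\le C .$$
The lemma follows, because $\sum_jr_j^{m-d-1}{\bf 1}\{\|u-v\|\le r_j\}\le C\|u-v\|^{-q-1}$ for $u\ne v$, while $v|A=0$ for $u=v$.
\end{proof}

\section{Flag representation of mixed volumes}\label{5}

We can now state the main existence result. Recall the notion of admissible exponents from \eqref{adm}.

\begin{Theorem}\label{main}
There is a function $f_n$ on $\Fn$, continuous on $\{\rho>0\}$, zero on $\{\rho=0\}$ and depending only on $n$, with the following properties.
\begin{enumerate}
\item[{\rm (a)}] If $(\alpha_2,\dots,\alpha_k)$ is admissible, then $f_n$ represents the mixed volume of every $\ul K\in\cK\times\cK^{\alpha_2}\times\dots\times\cK^{\alpha_k}$.
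\item[{\rm (b)}] In {\rm (a)}, let $I$ be any set of indices $i\ge2$ with $\alpha_i=1$. Then the bodies with these indices may be taken to be $\vt_iK_i$, where $K_i\in\cK$ is arbitrary, for almost all $(\vt_i)_{i\in I}\in O(d)^{I}$.
\item[{\rm (c)}] The function $f_n$ represents the mixed volume of all polytopes $K_1,\dots,K_k$ such that $\dim\bigcap_{i=1}^kN(K_i,F_i)\le1$ whenever $F_i\in\cF_{n_i}(K_i)$, $i=1,\dots,k$.
\end{enumerate}
In particular, if $n_1\ge d-2$, then $f_n$ represents the mixed volume of all $\ul K\in\cK^k$.
\end{Theorem}

A direct application of Lemma \ref{dual} to Theorem \ref{curv} is not sufficient, since the factors $\|u_1|A_i\|^2$ would be lost when absolute values are taken. We need an inversion which preserves them up to an arbitrarily small error. It is obtained by a linear distortion of the Grassmannian.

\begin{Lemma}\label{distort}
Let $1\le j\le m\le d-1$. There are tensors $Z_{W,\ve}(u,U)\in\cD_{m-j}$, depending continuously on $(W,\ve,u,U)\in G(d,j)\times(0,1]\times F^\perp(d,m)$, such that
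\begin{align*}
\int_{G(u^\perp,m)}Z_{W,\ve}(u,U)\,\langle U,A\rangle^2\,dU&=[i_WA],\\
\int_{G(u^\perp,m)}\|Z_{W,\ve}(u,U)\|\,\langle U,A\rangle^2\,dU&\le C\big(\|i_WA\|^2+\ve^2\big)
\end{align*}
for all $A\in G(u^\perp,m)$, where $C$ depends only on $d$.
\end{Lemma}

\begin{proof}
If $u\in W$, then $i_WA=0$, and we put $Z_{W,\ve}(u,U):=0$. Otherwise $W':=W|u^\perp$ has dimension $j$, and $i_W=\pm\lambda\,i_{W'}$ on $\bigwedge_mu^\perp$, where $\lambda:=\|u|W^\perp\|\le1$. Let $g$ be the linear map of $u^\perp$ which is the identity on $W'$ and multiplication by $\ve$ on the orthogonal complement of $W'$. Put $\Gamma:=\ve^{j-m}\bigwedge_mg$. In an adapted orthonormal basis, $\Gamma$ multiplies a basic $m$-vector with $l$ factors from $W'$ by $\ve^{j-l}$. Hence $\Gamma$ is self-adjoint, it maps simple vectors to simple vectors, and
$$i_{W'}\Gamma A=i_{W'}A,\qquad\|\Gamma A\|^2\le\|i_{W'}A\|^2+\ve^2 .$$
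Let $J_g$ be the Jacobian of the diffeomorphism $U\mapsto gU$ of $G(u^\perp,m)$, and define
$$Z_{W,\ve}(u,gU):=J_g(U)^{-1}\,\|\Gamma U\|^2\,\lambda^2\,I_{W'}Z(u,U).$$
This is continuous in all variables where $u\notin W$. It is also continuous where $u\in W$, since there $\lambda\to0$, while the other factors are bounded as long as $\ve$ is bounded away from zero.

We have $\|\Gamma U\|^2\langle gU,A\rangle^2=\langle U,\Gamma A\rangle^2$. After the substitution $U\mapsto gU$, Lemma \ref{dual} shows that the first integral equals
$$\lambda^2I_{W'}\int Z(u,U)\langle U,\Gamma A\rangle^2\,dU=\lambda^2[i_{W'}\Gamma A]=[i_WA].$$
By the same substitution, the second integral is at most $\lambda^2\|\Gamma A\|^2\max\|Z\|$, which gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $\rho>0$, put $\ve:=(\rho/2)^{\ell/2}\in(0,1]$ and
$$
f_n(u_1,U_1,\dots,u_k,U_k):=\frac{1}{\gamma_{n_1}\cdots\gamma_{n_k}}\;Y_n(\ul u)\,Z(u_1,U_1)\prod_{i=2}^kZ_{u_1,\ve}(u_i,U_i).
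$$
Here Lemma \ref{distort} is used with the line spanned by $u_1$, and the product lies in $\cD_d=\R$. For $\rho=0$, put $f_n:=0$. For $\rho>0$ and $A_i\in G(u_i^\perp,n_i)$, Theorem \ref{curv} and Lemma \ref{distort} give
\begin{align*}
\int\!\cdots\!\int|f_n|\prod_{i=1}^k\langle U_i,A_i\rangle^2\,dU_1\cdots dU_k
&\le C\rho^{-\ell}\prod_{i=2}^k\big(\|u_1|A_i\|^2+\ve^2\big)\\
&\le C\rho^{-\ell}\prod_{i=2}^k\|u_1|A_i\|^2+C .
\end{align*}
Suppose that $J(\ul K)<\infty$. By \eqref{ECM}, $f_n$ is then $\Omega_{\ul K}$-integrable. Fubini's theorem, Lemmas \ref{dual} and \ref{distort}, and Theorem \ref{curv} yield
$$\int f_n\,d\Omega_{\ul K}=\int Y_n(\ul u)\,[A_1]\prod_{i=2}^k[i_{u_1}A_i]\,d\mu_{\ul K}=V(\ul K).$$

It remains to prove that $J(\ul K)<\infty$ in each case. We split the domain of integration into the sets $\{r_{j+1}<\rho\le r_j\}$ and use $r^{-\ell}=r^2\,r^{-(k-1)(d+1)}$. This gives
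\begin{equation}\label{dyadic}
J(\ul K)\le C\int_{\Sd}\sum_{j\ge0}r_j^2\prod_{i=2}^k\theta_{n_i}(K_i;u_1,r_j)\;S_{n_1}(K_1,du_1).
\end{equation}

(a) By \eqref{trivial} and Lemma \ref{cap},
\begin{equation}\label{thetabound}
\theta_{n_i}(K_i;u_1,r)\le Cr^{-n_i(1-\alpha_i)} .
\end{equation}
If $\Delta<2$, the series in \eqref{dyadic} is at most $C\sum_jr_j^{2-\Delta}<\infty$. If $\Delta=2$ and $\alpha_l=0$, we use \eqref{thetabound} only for $i\ne l$. The corresponding numbers $n_i(1-\alpha_i)$ add up to $2-n_l$. The series is therefore at most $C\sum_jr_j^{n_l}\theta_{n_l}(K_l;u_1,r_j)$, which is bounded uniformly in $u_1$ by Lemma \ref{sum}.

(b) The mean of $S_m(\vt K,\cdot)$ over $\vt\in O(d)$ is a multiple of spherical Lebesgue measure. So \eqref{trivial} implies $\int\theta_m(\vt K;v,r)\,d\vt\le C$, which is \eqref{thetabound} with $\alpha_i=1$ for the mean. We integrate \eqref{dyadic} over $(\vt_i)_{i\in I}$ and argue as in (a). The mean of $J$ is finite, hence $J$ is finite almost everywhere.

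(c) By \eqref{poly}, it suffices to consider one tuple of faces. Put $N_i:=N(K_i,F_i)$, and choose $w\in\Sd$ with $\bigcap_iN_i\subset\R w$. Since the cones are polyhedral, Hoffman's error bound \cite{Hoff} gives
$$\dist\Big(x,\bigcap_iN_i\Big)\le C\max_i\dist(x,N_i),\qquad x\in\rd .$$
We apply this with $x=u_1$. If $u_i\in N_i\cap\Sd$ for all $i$ and $\rho\le r$, it follows that all $u_i$ lie within distance $Cr$ of $w$, or all lie within distance $Cr$ of $-w$. The set $\{\rho\le r\}$ thus has measure at most $Cr^{\sum_i(d-1-n_i)}=Cr^{(k-1)(d-1)-1}$. The integrand in \eqref{J} is at most $\rho^{2-(k-1)(d-1)}$. Consequently, $J(\ul K)\le C\sum_jr_j<\infty$.

The last assertion is the case $\alpha_2=\dots=\alpha_k=0$ of (a), in which $\Delta=d-n_1$.
\end{proof}

\medskip
\noindent{\bf Remarks.} (a) In the case of strict inequality in \eqref{adm}, any of the bodies may be the unrestricted one, with the same kernel $f_n$. Indeed, let $K_l$ be arbitrary, let $K_i\in\cK^{\alpha_i}$ for $i\ne l$, and suppose that $\sum_{i\ne l}n_i(1-\alpha_i)<2$. The integrand in \eqref{J} is at most $\rho^{2-(k-1)(d-1)}$, and $\rho$ is comparable to $\max_i\|u_i-u_l\|$. Therefore
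$$J(\ul K)\le C\int\sum_{j\ge0}r_j^2\prod_{i\ne l}r_j^{1-d}S_{n_i}(K_i,B(u_l,r_j))\;S_{n_l}(K_l,du_l),$$
which is finite by Lemma \ref{cap}. Thus $f_n$ covers all cases of \cite[Theorem 3]{HRW18}.

(b) Taking $\alpha_i\in\{0,1\}$, we see that, besides $K_1$, any bodies of total degree at most two need be neither regular nor rotated. For $V(K_1,\dots,K_d)$ with $d\ge3$, three of the bodies can be arbitrary, instead of one.

\section{Non-existence of flag representations}\label{6}

We now show that condition \eqref{adm} cannot be relaxed. No continuity, invariance or growth condition is imposed on the kernel.

\begin{Theorem}\label{nogo}
Let $\alpha_2,\dots,\alpha_k\in[0,1]$, and assume that $n_i\le n_1$ whenever $\alpha_i<1$. Let $f$ be a Borel function on $\Fn$ which is $\Omega_{\ul K}$-integrable for all $\ul K\in\cK\times\cK^{\alpha_2}\times\dots\times\cK^{\alpha_k}$ and satisfies \eqref{flagrep} for all smooth bodies. Then $(\alpha_2,\dots,\alpha_k)$ is admissible.
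\end{Theorem}

In this section $f$ is as in the theorem, and constants may depend on $f$. Put $\sigma:=\sigma_{n_1}\otimes\dots\otimes\sigma_{n_k}$. Taking all bodies to be balls, we see that $f$ is $\sigma$-integrable. The proof compares a lower and an upper bound for
$$\Lambda(\delta):=\int_{\{\rho\le\delta\}}|f|\,d\sigma .$$

\begin{Lemma}\label{lower}
For all sufficiently small $\delta>0$, we have $\Lambda(\delta)\ge c\,\delta^2$.
\end{Lemma}

\begin{proof}
Let $g\in C^\infty(\rd\setminus\{0\})$ be positively homogeneous of degree one. For small $|t_i|$, the function $h_{B^d}+t_ig$ is the support function of a smooth body $K_i$. Both sides of \eqref{flagrep} are polynomials in $t_1,\dots,t_k$. For the left side this follows from the formula for mixed volumes in terms of mixed discriminants (see \cite[Section 5.3]{S14}), and for the right side from \eqref{density}. The coefficients of $t_1^{n_1}\cdots t_k^{n_k}$ give
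\begin{equation}\label{top}
\frac1d\int_{\Sd}g(u)\det\big(D^2g(u)|_{u^\perp}\big)\,\Ha^{d-1}(du)=\int f\,\prod_{i=1}^k\omega_d\gamma_{n_i}\det\big(D^2g(u_i)|_{U_i}\big)\,d\sigma .
\end{equation}
Fix a nonzero smooth radial function $b(x)=\beta(\|x\|)$ on $\R^{d-1}$, with $\beta$ nonincreasing and $\beta=0$ on $[1/2,\infty)$. Then
$$
\kappa:=\int b\det D^2b\,dx=\omega_{d-1}\int_0^\infty\beta\,\beta''(\beta')^{d-2}\,dr=-\frac{\omega_{d-1}}{d-1}\int_0^\infty(\beta')^d\,dr\ne0 .
$$
Let $w\in\Sd$, and identify $w^\perp$ with $\R^{d-1}$. For $x\in w^\perp$, put $g(x+\tau w):=\delta^2\tau\,b(x/(\delta\tau))$ if $\tau>0$, and $g(x+\tau w):=0$ otherwise. On the sphere, $g$ is supported in $B(w,\delta/2)$, and at a point $u=x+\tau w$ of this cap we have
$$\|D^2g(u)\|\le C,\qquad\det\big(D^2g(u)|_{u^\perp}\big)=(\det D^2b)\big(x/(\delta\tau)\big)+O(\delta).$$
So the left side of \eqref{top} is $\delta^{d+1}(\kappa/d+O(\delta))$. For small $\delta$ and all $w$, it follows that
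$$c\,\delta^{d+1}\le\int|f|\,{\bf 1}\{u_1,\dots,u_k\in B(w,\delta/2)\}\,d\sigma .$$
Integration over $w\in\Sd$ gives $c\,\delta^{d+1}\le C\delta^{d-1}\Lambda(\delta)$.
\end{proof}

For the upper bound, we first make the integrability of $f$ quantitative. Put $\|K\|_0:=\max_{x\in K}\|x\|$. For $\alpha>0$, let $\|K\|_\alpha$ be the sum of $\|K\|_0$ and the $\alpha$-H\"older constant of $\nabla h_K$ on $\Sd$. We set $\alpha_1:=0$.

\begin{Lemma}\label{ubp}
For all $K_i\in\cK^{\alpha_i}$, $i=1,\dots,k$, we have $\int|f|\,d\Omega_{\ul K}\le C\prod_{i=1}^k\|K_i\|_{\alpha_i}^{n_i}$.
\end{Lemma}

\begin{proof}
Otherwise, by homogeneity, there are tuples $\ul K^j$, $j\ge1$, with $\|K_i^j\|_{\alpha_i}\le1$ and $\int|f|\,d\Omega_{\ul K^j}\ge j2^{jd}$. The Minkowski series $K_i:=\sum_j2^{-j}K_i^j$ defines a body in $\cK^{\alpha_i}$ which has each $2^{-j}K_i^j$ as a summand. By \eqref{mono}, $\Omega_{\ul K}\ge2^{-jd}\,\Omega_{\ul K^j}$. Hence $\int|f|\,d\Omega_{\ul K}\ge j$ for all $j$, a contradiction.
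\end{proof}

We shall apply this to bodies whose flag measures are large near a great subsphere.

\begin{Lemma}\label{test}
Let $1\le m\le d-1$, $E\in G(d,m)$, $0\le\alpha<1$ and $0<\delta\le1$. There is a body $K\in\cK^\alpha$ with $\|K\|_\alpha\le C$ and
$$\Omega_m(K;d(u,U))\ge c\,\delta^{-m(1-\alpha)}\,{\bf 1}\{\|u|E\|\le\delta\}\,\langle U,E\rangle^2\,\sigma_m(d(u,U)),$$
where $c$ and $C$ are independent of $\delta$. If $\alpha>0$, then $K$ can be chosen independently of $\delta$.
\end{Lemma}

\begin{proof}
We write $y':=y|E$. The determinant is monotone on positive semidefinite forms, and the form $x\mapsto\|x'\|^2$ has determinant $\langle U,E\rangle^2$ on $U$. By \eqref{density}, it is therefore enough to find $K$ with $\|K\|_\alpha\le C$ whose support function $h$ is smooth outside $E^\perp$ and satisfies
\begin{equation}\label{hess}
\langle D^2h(u)x,x\rangle\ge c\,\delta^{\alpha-1}\|x'\|^2\qquad\text{for }u\in\Sd,\ 0<\|u'\|\le\delta,\ x\in u^\perp .
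\end{equation}

For $\alpha=0$, we take the ellipsoid with $h(y):=(\|y'\|^2+\delta^2\|y\|^2)^{1/2}$. For $u,x$ as in \eqref{hess},
$$\langle D^2h(u)x,x\rangle=\frac1{h(u)}\Big(\|x'\|^2+\delta^2\|x\|^2-\frac{\langle u',x'\rangle^2}{\|u'\|^2+\delta^2}\Big)\ge\frac{\|x'\|^2}{2\sqrt2\,\delta}.$$

For $\alpha>0$, put $h(y):=\|y'\|^{1+\alpha}\|y\|^{-\alpha}+C_0\|y\|$. This function is positively homogeneous of degree one and of class $C^1$ outside the origin, and its gradient is $\alpha$-H\"older on $\Sd$. At $u\in\Sd\setminus E^\perp$, the Hessian of the first summand differs from that of $\|y'\|^{1+\alpha}$ by a uniformly bounded matrix. The Hessian form of $\|y'\|^{1+\alpha}$ at $u$ is at least $\alpha\|u'\|^{\alpha-1}\|x'\|^2$. If $C_0$ is large enough, we thus have
$$\langle D^2h(u)x,x\rangle\ge\alpha\|u'\|^{\alpha-1}\|x'\|^2,\qquad u\in\Sd\setminus E^\perp,\ x\in u^\perp,$$
which implies \eqref{hess}. As $D^2h(u)u=0$, the Hessian is positive semidefinite outside $E^\perp$. Hence $h$ is convex on every line which misses the origin and is not contained in $E^\perp$. By continuity, $h$ is convex, and so it is a support function.
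\end{proof}

\begin{proof}[Proof of Theorem \ref{nogo}]
Let $I:=\{i:\alpha_i<1\}$, so that $1\in I$. By the assumption on the degrees, we can choose subspaces $E_i\in G(d,n_i)$, $i\in I$, with $E_i\subset E_1$. Let $K_1$ be a unit cube in $E_1$. For $i\in I\setminus\{1\}$, let $K_i$ be the body given by Lemma \ref{test} for $E_i$, $\alpha_i$ and $\delta$. For $i\notin I$, let $K_i:=B^d$. We apply one common orthogonal map $\vt$ to all bodies and put
$$\Upsilon(\delta):=\int_{O(d)}\int_{\{0<\rho\le\delta\}}|f|\,d\Omega_{\vt\ul K}\,d\vt .$$
By Lemma \ref{ubp}, $\int|f|\,d\Omega_{\vt\ul K}\le C$ for all $\vt$ and $\delta$. Hence $\Upsilon$ is bounded. If $\alpha_2,\dots,\alpha_k$ are all positive, then $\ul K$ does not depend on $\delta$, and dominated convergence shows that $\Upsilon(\delta)\to0$ as $\delta\to0$.

If $u_1\perp\vt E_1$ and $\rho\le\delta$, then $\|u_i|\vt E_i\|\le\|u_i-u_1\|\le\delta$ for $i\in I$. By \eqref{ECM}, \eqref{poly} and Lemma \ref{test}, the inner integral in $\Upsilon(\delta)$ is therefore at least
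\begin{align*}
c\,\delta^{-\Delta}\int_{\Sd\cap\vt E_1^\perp}\int_{G(u_1^\perp,n_1)}\int&{\bf 1}\{\rho\le\delta\}\,|f|\prod_{i\in I}\langle U_i,\vt E_i\rangle^2\\
&\times d(\sigma_{n_2}\otimes\dots\otimes\sigma_{n_k})\,dU_1\,\Ha^{d-1-n_1}(du_1).
\end{align*}
Here we used that the set $\{\rho=0\}$ is negligible in the innermost integral. Fix $w\in\Sd\cap E_1^\perp$. The orthogonal maps fixing $E_1$ pointwise act transitively on $\Sd\cap E_1^\perp$. When we integrate over $\vt$, we may thus replace the integration over $u_1$ by evaluation at $u_1=\vt w$, up to a constant factor. Since $\vt w$ is uniformly distributed on $\Sd$, we obtain
\begin{equation}\label{average}
\Upsilon(\delta)\ge c\,\delta^{-\Delta}\int_{\{\rho\le\delta\}}|f|\,\Theta\,d\sigma,\qquad
\Theta:=\int_{\{\vt:\,\vt w=u_1\}}\prod_{i\in I}\langle U_i,\vt E_i\rangle^2\,d\vt .
\end{equation}
The last integral refers to the invariant probability measure on a coset of the stabilizer of $w$. The function $\Theta$ is continuous on $\Fn$ and does not depend on $\delta$.

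We claim that $\Theta>0$ on $\{\rho=0\}$. On this set, all $U_i$ lie in $u_1^\perp$. Fix $\vt_0$ with $\vt_0w=u_1$. For $i\in I$, the function $\eta\mapsto\langle U_i,\eta\vt_0E_i\rangle^2$ is real analytic on the connected group $SO(u_1^\perp)$. It attains the value one, since this group acts transitively on $G(u_1^\perp,n_i)$. The product of these functions is therefore not identically zero, which proves the claim.

By compactness, $\Theta\ge c$ on $\{\rho\le\delta_0\}$ for some $\delta_0>0$. Combining \eqref{average} with Lemma \ref{lower}, we get
$$\Upsilon(\delta)\ge c\,\delta^{-\Delta}\Lambda(\delta)\ge c\,\delta^{2-\Delta}$$
for all small $\delta$. Since $\Upsilon$ is bounded, $\Delta\le2$. If $\alpha_2,\dots,\alpha_k$ are all positive, then $\Upsilon(\delta)\to0$, and so $\Delta<2$. This is \eqref{adm}.
\end{proof}

Theorems \ref{main} and \ref{nogo} together give the characterization announced in the introduction.

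\begin{Corollary}\label{cor}
Let the bodies be numbered so that $n_1=\max_in_i$, and let $\alpha_2,\dots,\alpha_k\in[0,1]$. A Borel function which represents the mixed volume of all $\ul K\in\cK\times\cK^{\alpha_2}\times\dots\times\cK^{\alpha_k}$ exists if and only if $(\alpha_2,\dots,\alpha_k)$ is admissible. In particular:
\begin{enumerate}
\item[{\rm (a)}] such a function exists for $\cK^k$ if and only if $n_1\ge d-2$;
\item[{\rm (b)}] if $n_1\le d-3$, such a function exists for $\cK\times(\cK^\alpha)^{k-1}$ if and only if $\alpha>1-\frac{2}{d-n_1}$.
\end{enumerate}
\end{Corollary}

\medskip
\noindent{\bf Remark.} By Corollary \ref{cor}, an unrestricted flag representation exists for all mixed volumes in $\R^3$, for all types in $\R^4$ except $n=(1,1,1,1)$, and for all mixed volumes of two bodies in $\R^5$. For $n=(3,3)$ in $\R^6$, the exact condition is $\alpha_2>1/3$. Theorem \ref{nogo} concerns absolutely convergent integrals, so it does not conflict with the limit formulas of \cite{HRW13,HRW18}. We make no claim about the optimality of parts (b) and (c) of Theorem \ref{main}.

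\section{Projection functions}\label{7}

Goodey, Hinderer, Hug, Rataj and Weil \cite[Theorem 2]{GHHRW} represented the projection function $E\mapsto V_m(K|E)$ as an integral with respect to the $m$th flag measure of $K$. For $m<d-2$, their formula holds for almost all $E\in G(d,m)$, with an exceptional set that may depend on $K$. Here the kernel is allowed to depend on $E$, and Lemma \ref{distort} removes the restriction for every $m$.

\begin{Theorem}\label{proj}
For $1\le m\le d-1$, there is a Borel function $g$ on $G(d,m)\times F^\perp(d,m)$ such that, for all $K\in\cK$ and all $E\in G(d,m)$, the function $g(E,\cdot)$ is $\Omega_m(K;\cdot)$-integrable and
$$V_m(K|E)=\int g(E,u,U)\,\Omega_m(K;d(u,U)).$$
\end{Theorem}

\begin{proof}
By \cite[Lemma 4.1]{GHHRW}, for all $K$ and $E$ we have
\begin{equation}\label{projcurv}
V_m(K|E)=\frac1{\omega_{d-m}}\int{\bf 1}\{u\notin E\}\,\|u|E^\perp\|^{m-d}\,\langle E,A\rangle^2\,\mu_m(K;d(u,A)).
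\end{equation}
We use Lemma \ref{distort} with $j=m$ and $W=E$, so that $[i_EA]=\langle E,A\rangle^2$. For $u\notin E$, put $\ve:=\|u|E^\perp\|^{(d-m)/2}$ and
$$g(E,u,U):=(\gamma_m\omega_{d-m})^{-1}\,\ve^{-2}\,Z_{E,\ve}(u,U).$$
For $u\in E$, put $g(E,u,U):=0$. By \eqref{ECM}, \eqref{projcurv} and the inequality in Lemma \ref{distort},
$$\int|g(E,\cdot)|\,d\Omega_m(K;\cdot)\le C\,V_m(K|E)+C\,S_m(K,\Sd)<\infty .$$
Fubini's theorem and the identity in Lemma \ref{distort} now reduce the assertion to \eqref{projcurv}.
\end{proof}

\end{document}
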